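\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
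\newcommand{\kk}{{kk}}
\newcommand{\bkk}{\mathbf{kk}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\bKH}{\mathbf{KH}}
\newcommand{\FIN}{{\mathcal{F}in}}
\newcommand{\EG}{E_\FIN(G)}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\begin{document}

\title[A Baum--Connes formula for the $\KH$-assembly map]{A Baum--Connes formula for the $\KH$-assembly map over an arbitrary ground ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every group $G$ and every commutative ground ring, we identify the $\KH$-assembly map with an index map on the equivariant algebraic $\kk$-groups of the Rips complexes of $G$. The main ingredient is a Green--Julg theorem in which the order of the group need not be invertible.
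\end{abstract}

\maketitle

\section{Introduction}

In the formulation of \cite{bch}, the Baum--Connes assembly map is an index map. It takes a class in Kasparov's group $KK^G(C_0(X),B)$ \cite{kas}, where $X$ is a proper cocompact $G$-space, passes to crossed products, and pairs the result with the projection determined by a cut-off function on $X$. Davis and L\"uck \cite{dl} later defined assembly maps homotopically, by applying equivariant homology theories to the map from the classifying space for proper actions $\EG$ to the point. The two constructions agree for $C^*$-algebras, by work of Kranz \cite{kranz} and of Bunke, Engel and Land \cite{bel}.

For algebras over a commutative ring $\ell$, Bartels and L\"uck \cite{bl} applied the second construction to Weibel's homotopy $K$-theory \cite{weibel}. This gives the \emph{$\KH$-assembly map}
\begin{equation}\label{eq:ass}
\pr:H^G_*(\EG;\bKH_B)\to \KH_*(B\rtimes G),
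\end{equation}
whose bijectivity is the $\KH$-isomorphism conjecture. The role of Kasparov theory is played by the $\kk$-theory of Corti\~nas and Thom \cite{ct} and by its equivariant version $\kk^G$, due to Ellis \cite{ellis}. Ellis and Rodr\'iguez Cirone \cite{erc} connected the two sides under the hypothesis that
\begin{equation}\label{eq:hyp}
\text{every finite subgroup of $G$ has invertible order in $\ell$.}
\end{equation}
For $G$-simplicial sets $Z$ with finite stabilizers, they obtained an isomorphism
\begin{equation}\label{eq:erc}
H^G_*(Z;\bKH_B)\cong \colim_{\substack{X\subseteq Z\\ \text{$G$-finite}}}\kk^G_*(\ell^{(X)},B),
\end{equation}
where $\ell^{(X)}$ consists of polynomial functions with finite support. Two questions remain. First, \eqref{eq:hyp} excludes $\ell=\Z$ as soon as $G$ has torsion. Second, \eqref{eq:erc} describes only the domain of \eqref{eq:ass}. Whether the map itself is an index map is asked in \cite[Section 8.2]{erc}, where the case of a single orbit is treated.

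We answer both questions by means of the following dictionary.
\begin{center}
\smallskip
\begin{tabular}{c c c}
\hline
proper $G$-space & $\longleftrightarrow$ & tame $G$-complex\\
$C_0(X)$ & $\longleftrightarrow$ & $\ell^{(X)}$\\
projection $\sum_g\sqrt{c\,g(c)}\rtimes g$ & $\longleftrightarrow$ & idempotent $p_X=\sum_g c\,g(\phi)\rtimes g$\\
\hline
\end{tabular}
\smallskip
\end{center}
Here $c$ is a cut-off function and $\phi c=c$. In our complexes the stabilizer of a simplex may permute its vertices, and \emph{tame} means that the stabilizers of the \emph{vertices} are finite of invertible order. Under \eqref{eq:hyp}, all the complexes of \cite{erc} are tame. The Rips complexes $P_F(G)$, for $F\subseteq G$ finite, are tame for every $G$ and $\ell$, because $G$ acts freely on their vertices. For tame $Z$, the maps $\alpha\mapsto(\alpha\rtimes G)_*[p_X]$ define an \emph{index map}
\[
\cA:\colim_{\substack{X\subseteq Z\\ \text{$G$-finite}}}\kk^G_*(\ell^{(X)},B)\to\KH_*(B\rtimes G).
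\]

\begin{mainthm*}[cf. Theorem \ref{thm:main} and Corollary \ref{coro:main}]
Let $G$ be any group, $\ell$ any commutative ring and $B$ any $G$-algebra. For every tame $G$-complex $Z$ there is a natural isomorphism
\[
\beta:\colim_{\substack{X\subseteq Z\\ \text{$G$-finite}}}\kk^G_*(\ell^{(X)},B)\xrightarrow{\ \cong\ }H^G_*(Z;\bKH_B)
\qquad\text{such that}\qquad \pr\circ\beta=\cA.
\]
Every $G$-simplicial set with finite stabilizers has a functorial tame model. The $\KH$-assembly map \eqref{eq:ass} is isomorphic to
\[
\cA:\colim_F\kk^G_*(\ell^{(P_F(G))},B)\to\KH_*(B\rtimes G).
\]
\end{mainthm*}

Enlarging the class of complexes is unavoidable. We show in Theorem \ref{thm:sharp} that \eqref{eq:erc} holds for all $B$ and all $G$-\emph{simplicial sets} with finite stabilizers only if \eqref{eq:hyp} holds. For $\ell=\Z$ it already fails for the infinite dihedral group acting on its Bass--Serre tree.

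The essential case of the Main Theorem is that of a finite group $H$ acting on the simplex spanned by its elements. The polynomial functions on this simplex form the algebra $\cS=\ell[t_h:h\in H]/(\sum_ht_h-1)$, and the statement becomes
\begin{equation}\label{eq:gj}
\kk^H_*(\cS,B)\cong\KH_*(B\rtimes H).
\end{equation}
If $|H|$ is invertible, the simplex contracts polynomially onto its barycenter, and \eqref{eq:gj} follows from the Green--Julg theorem of \cite[Theorem 5.2.1]{ellis}. In general the barycenter is not defined over $\ell$. We first prove \eqref{eq:gj} for noncommuting variables $t_h$, that is, for an algebraic version of Cuntz's noncommutative simplex \cite{cuntz}. We then prove that making the variables commute is a $\kk^H$-equivalence. Over a flag variety the simplex becomes a tower of affine lines; we descend along each line with a Toeplitz extension, and then along the flag variety.

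An earlier description of the $\KH$-assembly map in the style of Baum and Connes is given by Mitchener \cite{mit}. It uses bivariant spectra of algebroids and groupoid algebras that are constructed in that paper and predate $\kk^G$. Mukherjee and Nikolaus \cite{mn} describe assembly maps in algebraic $K$-theory through a diagonal class in the setting of noncommutative motives. We do not use these results, nor compare those theories with $\kk^G$. Note also that \cite[Section 7]{erc} contains, under \eqref{eq:hyp}, a variant of \eqref{eq:erc} with $\kk(A,-)$ in place of $\KH$. We treat only $\KH$, and we construct $\beta$ independently of the zig-zag used there.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:nc} deals with the noncommutative simplex, and Section \ref{sec:gj}, the core of the paper, proves \eqref{eq:gj}. In Section \ref{sec:lift} we lift the index map to a natural transformation of spectra. The Main Theorem is proved in Section \ref{sec:main} and the counterexamples are given in Section \ref{sec:sharp}. Two appendices supply the foundational facts about $\kk^G$ that we need.

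\section{Notation, conventions and preliminaries}\label{sec:prelim}

We fix a commutative unital ring $\ell$ and a group $G$. Algebras are over $\ell$ and may lack a unit, $A^+$ is the unitalization of $A$, and $\otimes=\otimes_\ell$. For a $G$-set $J$, the $G$-algebra of finitely supported $J\times J$ matrices is denoted by $M_J$.

\subsection{Complexes}
A \emph{symmetric set} is a presheaf $X$ on the category of nonempty finite sets. The elements of the sets $X(\sigma)$ are its \emph{simplices}, and its value on a singleton is its set of \emph{vertices}. For a set $V$, let $\Delta[V]$ be the symmetric set $\sigma\mapsto V^\sigma$. For finite $\sigma$, the non-surjective maps form a subobject $\partial\Delta[\sigma]\subseteq\Delta[\sigma]$. The realization $X\mapsto|X|$ preserves colimits and sends $\Delta[\sigma]$ to the real simplex spanned by $\sigma$.

\begin{defi}
A \emph{cell} of dimension $n$ is a symmetric $G$-set $G\times_H\Delta[\sigma]$, where $H\subseteq G$ is finite and $\sigma$ is an $H$-set with $n+1$ elements. Its boundary is $G\times_H\partial\Delta[\sigma]$. A \emph{$G$-complex} is a symmetric $G$-set obtained from $\emptyset$ by a possibly transfinite sequence of attachments of cells along their boundaries. It is \emph{$G$-finite} if finitely many cells suffice, and \emph{tame} if the stabilizer of each vertex has invertible order in $\ell$.
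\end{defi}

Every $G$-complex is the filtered union of its $G$-finite subcomplexes. A $G$-complex that maps to a tame one is tame.

\begin{exa}
A $G$-simplicial set with finite stabilizers, called a \emph{$(G,\FIN)$-complex} in \cite{erc}, gives a $G$-complex by left Kan extension from finite ordinals to finite sets. The cell $G/H\times\Delta^n$ becomes $G\times_H\Delta[\{0,\dots,n\}]$, with $H$ acting trivially. Vertices and realization do not change, and we use the same letter for both objects.
\end{exa}

\begin{exa}\label{exa:rips}
Suppose that $G$ acts on an abstract simplicial complex with vertex set $V$, with finite stabilizers. The maps $\sigma\to V$ whose image is a simplex form a $G$-complex, with one cell for each orbit of simplices. In particular $\Delta[G]$ is a tame $G$-complex. It is a model for $\EG$, since the fixed set of a subgroup in $|\Delta[G]|$ is convex, and is nonempty exactly when the subgroup is finite. For finite $F\subseteq G$ with $1\in F=F^{-1}$, the \emph{Rips complex} $P_F(G)$ has as simplices the nonempty subsets $\sigma\subseteq G$ with $\sigma^{-1}\sigma\subseteq F$. These complexes are cofinal among the $G$-finite subcomplexes of $\Delta[G]$.
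\end{exa}

\begin{lem}\label{lem:model}
For every $G$-complex $Z$, the product $Z\times\Delta[G]$ is a tame $G$-complex, and $|Z\times\Delta[G]|\to|Z|$ is a weak equivalence on all fixed point sets.
\end{lem}
\begin{proof}
Taking the product with $\Delta[G]$ preserves colimits. It sends a cell to $G\times_H\Delta[\sigma\times G]$, and its boundary to the subcomplex given by the subsets of $\sigma\times G$ that do not project onto $\sigma$. This is a pair of simplicial complexes with free action on the vertices, which proves the first claim. The second holds for a cell, because $|\Delta[\sigma\times G]|$ and $|\Delta[\sigma]|$ contract linearly onto $H$-fixed points. It follows for $G$-finite $Z$ by induction on the dimension and the number of cells, and in general by taking unions.
\end{proof}

\subsection{Algebras of polynomial functions}\label{sec:poly}
For finite $\sigma$ put
\[\ell^{\Delta[\sigma]}=\ell[t_a:a\in\sigma]/(\textstyle\sum_at_a-1).\]
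A map $\theta:\sigma'\to\sigma$ acts by $t_a\mapsto\sum_{\theta(a')=a}t_{a'}$. A \emph{polynomial function} on $X$ is a compatible family of elements $f_x\in\ell^{\Delta[\sigma]}$, $x\in X(\sigma)$. For a $G$-finite complex $X$, let $\ell^{(X)}$ be the $G$-algebra of those $f$ for which some finite set of vertices meets every $x$ with $f_x\neq0$. Each vertex lies in the image of only finitely many of the simplices $g\Delta[\sigma]$ that make up the cells. Hence for $G$-simplicial sets we recover the algebra used in \cite{erc}. Equivariant maps of $G$-finite complexes are finite-to-one on vertices, so $\ell^{(-)}$ is a contravariant functor.

A vertex $v$ has a barycentric coordinate $t_v\in\ell^{(X)}$, whose value on $x\in X(\sigma)$ is the sum of the $t_a$ such that the $a$-th vertex of $x$ is $v$. We have $\sum_vt_v=1$, and every element of $\ell^{(X)}$ is annihilated by almost all the $t_v$. Thus the finite partial sums of $\sum_v t_v$ are \emph{local units}: any finite subset of $\ell^{(X)}$ is fixed under multiplication by one of them.

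\begin{lem}\label{lem:milnor}
The functor $\ell^{(-)}$ sends the attachment of a cell to a $G$-finite complex to a pullback along an $\ell$-linearly split surjection.
\end{lem}
\begin{proof}
A function on a pushout is a compatible pair of functions, and it has finite support exactly when both of them do. Restriction from the cell to its boundary is a direct sum of copies of $\ell^{\Delta[\sigma]}\to\ell^{\partial\Delta[\sigma]}$. This is a surjection onto a free module by \cite[Lemma 3.1.2 and Proposition 3.1.3]{ct}.
\end{proof}

\subsection{Homotopy \texorpdfstring{$K$}{K}-theory}
For a $G$-set $O$, let $B^+\rtimes O$ be the linear category with object set $O$ whose morphisms $o\to o'$ are the sums of elements $b\rtimes g\in B^+\rtimes G$ with $go=o'$. Let $\bKH(B\rtimes O)$ be the fibre of $\bKH(B^+\rtimes O)\to\bKH(\ell\rtimes O)$. Restricting to orbits gives the coefficient system $\bKH_B$ of \cite{bl,ce}, with $\bKH_B(G/H)\simeq\bKH(B\rtimes H)$. We write $H^G(Z;\bKH_B)$ for the Davis--L\"uck homology spectrum of $|Z|$ and $\pr$ for the map induced by collapsing $|Z|$ to a point. Since $\bKH(B\rtimes-)$ sends disjoint unions to sums, $H^G(O;\bKH_B)\simeq\bKH(B\rtimes O)$ naturally in $O$.

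Let $\Omega=t(t-1)\ell[t]$, let $\Sigma$ be the suspension algebra, and put $\Xi=\Sigma\otimes\Omega$. By \cite[Section 8.1]{ct} or \cite[Section 5]{friendly}, for every algebra $R$ we have
\begin{equation}\label{eq:kh}
\KH_0(R)=\colim_nK_0(R\otimes\Xi^{\otimes n}).
\end{equation}
The transition maps are the boundary maps $K_0(R)\to K_{-1}(\Omega R)=K_0(R\otimes\Xi)$. By naturality, they are given by multiplication by the image $b\in K_0(\Xi)$ of $1\in K_0(\ell)$. The class of $b$ in $\KH_0(\Xi)=\kk(\ell,\Xi)$ is an isomorphism.

\subsection{Algebraic \texorpdfstring{$\kk$}{kk}-theory}
The triangulated category $\kk^G$ receives the universal excisive, homotopy invariant and $G$-stable functor on $G$-algebras \cite[Theorem 4.1.1]{ellis}, \cite{tesis}. In particular $M_G\otimes B\cong B$ naturally in $\kk^G$. As in \cite{erc}, the theories attached to $G$ and to its subgroups are all taken to be stable for matrices of size $|\N\times G|$. We use the following facts.
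\begin{itemize}
\item Restriction, trivial actions, crossed products by subgroups, extension of scalars, and tensoring with a fixed algebra preserve equivalences. This follows from the universal property; see \cite{ellis} and \cite[Section 4.2]{erc}.
\item For $H\subseteq G$, the inclusion $A\to\Ind_H^GA$ at the trivial coset is the unit of an adjunction \cite[Theorem 6.14]{ellis}
\begin{equation}\label{eq:ind}
\kk^G(\Ind_H^GA,B)\cong\kk^H(A,B).
\end{equation}
\item We have $A[x,x^{-1}]\cong A\oplus\Sigma A$ in $\kk$ \cite[Section 7.3]{ct}.
\item The category $\kk^G$ is the homotopy category of a stable symmetric monoidal $\infty$-category $\bkk^G$, which is a localization of the category of $G$-algebras. Pullbacks along $\ell$-linearly split surjections remain pullbacks in $\bkk^G$; the splitting need not be equivariant. See Proposition \ref{prop:infty}.
\end{itemize}
Mapping spectra in $\bkk^G$ are denoted by $\map^G$.

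\subsection{Equivariant modules}\label{sec:modules}
Let $A$ be a unital $G$-algebra. We identify right $A\rtimes G$-modules with equivariant right $A$-modules by the rule $m\cdot(a\rtimes g)=g^{-1}(ma)$.

Now let $H$ be finite and let $A$ be a unital $H$-algebra. An element $t$ has \emph{trace one} if $\sum_{h\in H}h(t)=1$. By Higman's criterion \cite{higman}, an equivariant module $P$ is finitely generated projective over $A\rtimes H$ if and only if it is so over $A$ and $\End_A(P)$ has an element of trace one. In particular, if $A$ has an element of trace one, there is a class $[A]\in K_0(A\rtimes H)$. These classes are preserved by unital equivariant homomorphisms.

Let $P$ be equivariant and finitely generated projective over $A$. In the diagram of corner inclusions
\[\End_A(P)\to\End_A(P\oplus A)\leftarrow A\]
the second arrow is a $\kk^H$-equivalence by Lemma \ref{lem:morita}. We obtain a \emph{Morita morphism} $m_P\in\kk^H(\End_A(P),A)$. By construction these morphisms are compatible with isomorphisms, inclusions of direct summands, unital base change and tensor products, and $m_A=\id$. On projective modules over the crossed products, $m_P$ acts as $-\otimes_{\End_A(P)}P$.

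\section{The noncommutative simplex}\label{sec:nc}

In this section and the next, $H$ is a finite group. Consider the unital $H$-algebras
\[
\cN=\ell\langle t_h:h\in H\rangle/(\textstyle\sum_ht_h-1),\qquad\cS=\ell^{\Delta[H]},
\]
with $g(t_h)=t_{gh}$, and the abelianization $\ab:\cN\to\cS$. Unital equivariant homomorphisms $\cN\to A$ correspond to elements of trace one in $A$. Any two of them are homotopic by linear interpolation. The next proof follows the pattern of the computation of $\kk(\ell,B)$ in \cite[Theorem 8.2.1]{ct}.

\begin{prop}\label{prop:nc}
For every $H$-algebra $B$, the map
\[e:\kk^H_*(\cN,B)\to\KH_*(B\rtimes H),\qquad e(\alpha)=(\alpha\rtimes H)_*[\cN],\]
is an isomorphism.
\end{prop}
\begin{proof}
After tensoring $B$ with powers of $\Omega$ or $\Sigma$, it suffices to treat degree zero.

Suppose first that $B$ is unital, and let $P$ be a finitely generated projective $B\rtimes H$-module. Higman's criterion gives a unital equivariant homomorphism $\varphi_P:\cN\to\End_B(P)$, unique up to homotopy. Put $\kappa[P]=m_P\circ\varphi_P$. We may take $\varphi_{P\oplus P'}$ to be the orthogonal sum of $\varphi_P$ and $\varphi_{P'}$. Hence we get a homomorphism
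\[\kappa:K_0(B\rtimes H)\to\kk^H(\cN,B),\]
natural for unital maps. Both functors are split exact, so passing to $B^+$ extends $\kappa$ to a natural transformation on all $H$-algebras. The map $\varphi_P$ sends $[\cN]$ to $[\End_B(P)]$, and $m_P$ sends this class to $[P]$. Thus $e\kappa$ is the canonical map $K_0\to\KH_0$.

Write the class $b$ of \eqref{eq:kh} as $[f_1]-[f_2]$, with $f_i$ idempotents in $M_k(\Xi^+)$. Multiplication by $b$ is the difference of the maps induced by the homomorphisms $B\to B\otimes M_k(\Xi^+)$, $x\mapsto x\otimes f_i$. By naturality, split exactness and matrix stability, $\kappa(x\cdot b)=\kappa(x)\otimes b$. Since $b$ is invertible in $\kk$, the maps
\[K_0((B\otimes\Xi^{\otimes n})\rtimes H)\xrightarrow{\kappa}\kk^H(\cN,B\otimes\Xi^{\otimes n})\cong\kk^H(\cN,B)\]
define $\kappa:\KH_0(B\rtimes H)\to\kk^H(\cN,B)$, with $e\kappa=\id$. This map is natural for homomorphisms, and therefore for all morphisms of the localization $\kk^H$. Finally $\kappa e(\id_\cN)=\kappa[\cN]=\id_\cN$, so $\kappa e=\id$ by Yoneda's lemma.
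\end{proof}

\section{The Green--Julg theorem revisited}\label{sec:gj}

We shall prove that $\ab:\cN\to\cS$ is a $\kk^H$-equivalence. Until Section \ref{sec:gjend} we take $\ell=\Z$. Call a ring \emph{small} if it is countable and its additive group is free. We use Specker's theorem \cite{specker}: every countable subgroup of $\prod_\N\Z$ is free.

\subsection{Splitting rings}
Let $\theta:\Theta\to\cN$ be the fibre of $\ab$ in $\bkk^H$. A commutative unital $H$-ring $C$ is a \emph{splitting ring} if $C\otimes\Theta=0$, that is, if $C\otimes\ab$ is an equivalence. Our goal is to show that $\Z$ is a splitting ring.

\begin{lem}\label{lem:split}
Let $C$ be a commutative unital $H$-ring.
\begin{enumerate}
\item The ring $\cS$ is a splitting ring, and hence so is $C\otimes\cS$.
\item Suppose that $C$ is a splitting ring and that $A$ is a unital $H$-ring with a unital equivariant map from $C$ to its center. Then $\kk^H_*(\Theta,A)=0$.
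\item Let $\iota:\cN\to C\otimes\cN$ be given by $x\mapsto1\otimes x$. If $\iota\theta=0$, then $C$ is a splitting ring.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $R$ be $\cN$ or $\cS$. The $\cS$-linear homotopy
\[1\otimes t_h\mapsto(1-s)(t_h\otimes1)+s(1\otimes t_h)\]
shows that $\cS\to\cS\otimes R$ is a homotopy equivalence. Hence $\cS\otimes\ab$ is an equivalence.

(2) Multiplication $C\otimes A\to A$ is a homomorphism. Any $f:\Theta\to A$, of any degree, is therefore the composite of $\Theta\to C\otimes\Theta$, $C\otimes f$ and multiplication.

(3) We have $\iota=\gamma\circ\ab$ for some $\gamma\in\kk^H(\cS,C\otimes\cN)$. Composing $C\otimes\gamma$ with the multiplication of $C$ gives a left inverse of $C\otimes\ab$. The natural map $R\to R\otimes\cS$ is an equivalence for $R=C\otimes\cS$, by the proof of (1). It is then an equivalence for the retract $R=C\otimes\cN$ as well. Thus $C\otimes\ab$ is isomorphic to $C\otimes\ab\otimes\cS$, which is an equivalence by (1).
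\end{proof}

\subsection{Descent along an affine line}
The following argument realizes a projective module as the index of a linear operator $y-\tau$, as in the classical proofs of Bott periodicity and of the fundamental theorem of $K$-theory. An element of trace one makes this operator equivariant.

\begin{prop}\label{prop:line}
Let $C$ be a small commutative unital $H$-ring. Let
\[0\to C\to E\to L\to0\]
be an exact sequence of equivariant $C$-modules, with $L$ invertible. Write $1_E$ for the image of $1\in C$, and put $C'=\Sym_C(E)/(1_E-1)$. If $C'$ is a splitting ring, then so is $C$.
\end{prop}
\begin{proof}
Put $A=C\otimes\cN$ and $A'=C'\otimes\cN$. These rings are small, and $A$ has an element $t$ of trace one. We write $M$ for $A'$ regarded as a right $A$-module, and we embed $A'$ in $\End_A(M)$ by left multiplication. Choose a $C$-linear retraction $r:E\to C$, which need not be equivariant. It yields non-equivariant identifications
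\begin{equation}\label{eq:grading}
C'=\bigoplus_{k\geq0}L^k,\qquad M=\bigoplus_{k\geq0}L^k\otimes_CA.
\end{equation}

\emph{Step 1: an operator with cokernel $A$.} Define $\tau:E\to A$ by
\[\tau(y)=\sum_{h\in H}h\bigl(t\,r(h^{-1}y)\bigr).\]
This map is $C$-linear and equivariant, and $\tau(1_E)=1$. Hence $y\mapsto y-\tau(y)$ descends to an equivariant $C$-linear map $\partial:L\to A'$. Put
\[D:L\otimes_CM\to M,\qquad D(y\otimes m)=\partial(y)m.\]
Then $D$ is equivariant, $C'$-linear and right $A$-linear. It raises the filtration by degree by one, and its leading terms are the isomorphisms $L\otimes_CL^k\otimes_CA\cong L^{k+1}\otimes_CA$. So $D$ is injective and $M=A\oplus\operatorname{im}D$ equivariantly. Let $q\in\End_A(M)$ be the projection onto $A$. Define $R:M\to L\otimes_CM$ by $DR=1-q$; then $RD=1$. Choose finitely many $y_i\in L$ and $y_i^*\in L^{-1}$ with $y=\sum_iy_i^*(y)y_i$ for all $y$, and put $R_i=(y_i^*\otimes1)R\in\End_A(M)$. Then
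\begin{equation}\label{eq:param}
\sum_i\partial(y_i)R_i=1-q,\qquad R_i\,\partial(y)=y_i^*(y),\qquad q\,\partial(y)=0.
\end{equation}

\emph{Step 2: a Toeplitz extension.} Let $\cK=M\otimes_A\Hom_A(M,A)\subseteq\End_A(M)$ be the ideal of finite rank operators. Let $\cT$ be the $H$-stable subring of operators that commute modulo $\cK$ with every element of $C'$. It contains $A'$ and $q$. For $c\in C'$ we have $Rc=Rc(DR+q)=cR+Rcq$, so it also contains the $R_i$. Let $\cT_0\subseteq\cT$ be the countable subring generated by $A'$, $q$ and the $H$-translates of the $R_i$. Put $\cK_0=\cT_0\cap\cK$.

We claim that $\cT_0/\cK_0$ is a free abelian group. With respect to \eqref{eq:grading}, an operator $T$ has matrix entries $T_{j,k}\in L^{j-k}\otimes_CA$. It lies in $\cK$ exactly when almost all of its rows vanish. Let $T\in\cT$. The finitely many commutators $[T,y_i]$ lie in $\cK$, and the $y_i$ generate the invertible module $L$. So there is $j_0$ such that
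\[T_{j+1,k+1}=T_{j,k}\qquad\text{for all $j\geq j_0$ and $k\geq0$.}\]
Taking the eventual value of each diagonal gives an additive map
\[\cT\to\prod_{m\in\Z}L^m\otimes_CA\]
with kernel $\cK$. Each factor is a countable free abelian group, so the claim follows from Specker's theorem. Consequently $\cK_0\to\cT_0\to\cT_0/\cK_0$ is a fibre sequence in $\bkk^H$.

The ring $C'$ maps to the centers of $A'$ and of $\cT_0/\cK_0$. By Lemma \ref{lem:split}(2),
\begin{equation}\label{eq:vanish}
\kk^H_*(\Theta,A')=0\qquad\text{and}\qquad\kk^H_*(\Theta,\cK_0)\xrightarrow{\cong}\kk^H_*(\Theta,\cT_0).
\end{equation}

\emph{Step 3: the index computation.} Let $\varepsilon:A\to\cK_0$ be the corner embedding $a\mapsto aq$. The isomorphism of Proposition \ref{prop:nc} sends the composite
\begin{equation}\label{eq:comp}
\cN\xrightarrow{\iota}A\xrightarrow{\varepsilon}\cK_0\subseteq\cT_0
\end{equation}
to the class of the module $q\cT_0$. The ring $C$ is central in $\cT_0$. By \eqref{eq:param}, the equivariant map
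\[L\otimes_C\cT_0\to(1-q)\cT_0,\qquad y\otimes T\mapsto\partial(y)T,\]
has inverse $T\mapsto\sum_iy_i\otimes R_iT$. Hence $[q\cT_0]=[\cT_0]-[L\otimes_C\cT_0]$, which is the image of
\[[A']-[L\otimes_CA']\in K_0(A'\rtimes H).\]
These last modules are projective over $A'\rtimes H$, because left multiplication by $t$ has trace one. Applying Proposition \ref{prop:nc} to $A'$ and to $\cT_0$, we see that \eqref{eq:comp} factors through $A'$ in $\kk^H$. By \eqref{eq:vanish} it follows that $\varepsilon\iota\theta=0$. The map $\varepsilon$ has a left inverse in $\kk^H$ by Lemma \ref{lem:finrank}, so $\iota\theta=0$. We conclude by Lemma \ref{lem:split}(3).
\end{proof}

\subsection{Descent along a flag variety}
Put $V=\bigoplus_{h\in H}\Z t_h$, $\nu=\sum_ht_h$ and $W=V/\Z\nu$. Thus $\cS=\Sym(V)/(\nu-1)$, and $W$ is free of rank $n=|H|-1$. Let $Y$ be the scheme of complete flags in $W$, with its $H$-action. It is an iterated projective bundle over $\operatorname{Spec}\Z$, of relative dimension $d=n(n-1)/2$. In particular $H^*(Y,\cO_Y)=\Z$, concentrated in degree zero.

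Gabber, Liu and Lorenzini proved that a projective $\Z$-scheme whose fibres all have dimension $d$ admits a finite surjective morphism to $\bP=\bP^d_\Z$ \cite[Theorem 8.1]{gll}. Applying this to $Y/H$, we get a finite surjective $H$-invariant morphism
\[\pi:Y\to\bP.\]
It is flat, since $Y$ and $\bP$ are regular and integral. For $\emptyset\neq I\subseteq\{0,\dots,d\}$, let $\bP_I$ be the corresponding intersection of standard affine charts, and put $Y_I=\pi^{-1}(\bP_I)$. Then $Y_I$ is affine and $H$-stable. The ring $\cO(Y_I)$ is small, being finite projective over $\cO(\bP_I)$.

\begin{lem}\label{lem:local}
Each $\cO(Y_I)$ is a splitting ring.
\end{lem}
\begin{proof}
Put $C=\cO(Y_I)$. The tautological flag gives equivariant submodules $C\nu=V_0\subset\dots\subset V_n=C\otimes V$ with invertible successive quotients. Put $C_i=\Sym_C(V_i)/(\nu-1)$. Non-equivariantly $C_i\cong\Sym_C(V_i/V_0)$, so these rings are small. The extension $C_i\subseteq C_{i+1}$ has the form considered in Proposition \ref{prop:line}, with $E=C_i+C_iV_{i+1}$ and $L=C_i\otimes_C(V_{i+1}/V_i)$. Since $C_n=C\otimes\cS$ is a splitting ring, descending induction shows that $C_0=C$ is one too.
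\end{proof}

For a sheaf $\mathcal{B}$ of $H$-rings on $\bP$, form the finite limit $\Gamma(\mathcal{B})=\lim_I\mathcal{B}(\bP_I)$ in $\bkk^H$. The action on $\bP$ and on $\cO=\cO_\bP$ is trivial.

\begin{lem}\label{lem:flag}
The unit $\Z\to\Gamma(\pi_*\cO_Y)=\lim_I\cO(Y_I)$ has a left inverse in $\kk^H$.
\end{lem}
\begin{proof}
Let $\cE$ be an equivariant vector bundle on $\bP$. Define $\langle\cE\rangle\in\kk^H(\Z,\Gamma(\cO))$ by the diagram
\[\Z\to\Gamma(\cEnd(\cE))\to\Gamma(\cEnd(\cE\oplus\cO))\xleftarrow{\ \sim\ }\Gamma(\cO).\]
The last arrow is an equivalence by Lemma \ref{lem:morita}, applied on each $\bP_I$. This class is additive for direct sums. It is also additive for exact sequences $0\to\cE'\to\cE\to\cE''\to0$. Indeed, pushing out $\cE[s]$ along $s:\cE'[s]\to\cE'[s]$ gives a bundle over $\cO[s]$ with fibres $\cE'\oplus\cE''$ at $s=0$ and $\cE$ at $s=1$. The same construction applies to this bundle, and the two evaluations $\Gamma(\cO[s])\to\Gamma(\cO)$ agree by homotopy invariance.

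Let $R(H)$ be the Grothendieck group of $H$-lattices with respect to exact sequences. In the same way, a lattice $\Lambda$ has a class $\langle\Lambda\rangle\in\kk^H(\Z,\Z)$, which depends only on $[\Lambda]\in R(H)$. We have $\langle\Z\rangle=\id$. Since the corner inclusions are compatible with tensor products, $\langle\Lambda\otimes\cE\rangle=\langle\cE\rangle\circ\langle\Lambda\rangle$.

We claim that
\begin{equation}\label{eq:pb}
(\langle\cO\rangle,\langle\cO(-1)\rangle,\dots,\langle\cO(-d)\rangle):\Z^{d+1}\to\Gamma(\cO)
\end{equation}
is an equivalence. All actions here are trivial, so we may work in $\bkk$. Each $\cO(\bP_I)$ is a tensor product of copies of $\Z[x]$ and $\Z[x,x^{-1}]$. Hence both sides lie in the thick subcategory generated by $\Z$, and it suffices to apply $\map(\Z,-)\simeq\bKH$. By regularity and Zariski descent \cite{tt}, the target becomes $\lim_I\mathbf{K}(\cO(\bP_I))\simeq\mathbf{K}(\bP)$. The map $\langle\cO(-i)\rangle$ becomes the one induced by the functors $P\mapsto P\otimes\cO(-i)(\bP_I)$, compatibly in $I$. The claim is thus Quillen's projective bundle theorem \cite[\S8]{quillen}. Let $\chi:\Gamma(\cO)\to\Z$ be the first component of the inverse of \eqref{eq:pb}.

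By the equivariant projective bundle theorem \cite[Theorem 3.1]{thomason}, the Grothendieck group of equivariant bundles on $\bP$ is the free $R(H)$-module on $[\cO],\dots,[\cO(-d)]$. Write $[\pi_*\cO_Y]=\sum_{i=0}^d\lambda_i[\cO(-i)]$. Take Euler characteristics in $G_0(\Z[H])$, which equals $R(H)$ by the resolution theorem. The bundles $\cO(-1),\dots,\cO(-d)$ are acyclic and $H^*(Y,\cO_Y)=\Z$, so $\lambda_0=[\Z]$. Therefore $\chi\circ\langle\pi_*\cO_Y\rangle=\id$. Finally, $\langle\pi_*\cO_Y\rangle$ factors through the unit $\Z\to\Gamma(\pi_*\cO_Y)$, by means of the multiplication map $\pi_*\cO_Y\to\cEnd(\pi_*\cO_Y)$.
\end{proof}

\subsection{The Green--Julg isomorphism}\label{sec:gjend}
We return to an arbitrary ground ring $\ell$.

\begin{thm}\label{thm:gj}
For every finite group $H$, the map $\ab:\cN\to\cS$ is a $\kk^H$-equivalence. Let $\sigma$ be a nonempty finite $H$-set whose stabilizers have invertible order in $\ell$, for example $\sigma=H$. Then
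\[\kk^H_*(\ell^{\Delta[\sigma]},B)\to\KH_*(B\rtimes H),\qquad\alpha\mapsto(\alpha\rtimes H)_*[\ell^{\Delta[\sigma]}],\]
is an isomorphism for every $H$-algebra $B$.
\end{thm}
\begin{proof}
Over $\Z$, Lemma \ref{lem:flag} exhibits $\Theta$ as a retract of $\lim_I\cO(Y_I)\otimes\Theta$, which vanishes by Lemma \ref{lem:local}. So $\ab$ is an equivalence over $\Z$, and hence over $\ell$ by extension of scalars. Together with Proposition \ref{prop:nc}, this proves the second assertion for $\sigma=H$.

In general, the sum of the elements $t_a/|H_a|$ over representatives $a$ of the orbits in $\sigma$ has trace one. It defines a unital equivariant map $\cS\to\ell^{\Delta[\sigma]}$. An orbit map $H\to\sigma$ gives one in the opposite direction. Both composites are homotopic to the identity by linear interpolation, so the general case follows.
\end{proof}

\section{Lifting the index map to spectra}\label{sec:lift}

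\subsection{Cut-off idempotents}
Let $\cC$ be the category of $G$-finite tame complexes and equivariant maps. A \emph{cut-off function} for $X\in\cC$ is an element $c\in\ell^{(X)}$ with $\sum_{g\in G}g(c)=1$. For example, we may take the sum of the $t_v/|G_v|$ over representatives $v$ of the orbits of vertices; on a Rips complex this is just $t_1$. Choose $\phi\in\ell^{(X)}$ with $\phi c=c$, and put
\begin{equation}\label{eq:p}
p_X=\sum_{g\in G}c\,g(\phi)\rtimes g\in\ell^{(X)}\rtimes G.
\end{equation}
The sum is finite because stabilizers are finite.

Let $A$ be a $G$-algebra and $O$ a $G$-set. A right $A^+\rtimes O$-module is an equivariant $A^+$-module $M=\bigoplus_{o\in O}M_o$ with $gM_o=M_{go}$. The representable module $F_o$ is $A^+\rtimes G$, with $a\rtimes g$ in degree $g^{-1}o$. Extension of scalars along $O\to O'$ coarsens the grading. For $f:X\to X'$ in $\cC$, let $E_f$ be the equivariant module $\ell^{(X)}$, graded by $\pi_0X'$ according to supports.

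\begin{lem}\label{lem:modules}
Let $f:X\to X'$ be a morphism in $\cC$, and put $A=\ell^{(X)}$.
\begin{enumerate}
\item The $A^+\rtimes\pi_0X'$-module $E_f$ is finitely generated projective, and $E_f\otimes_{A^+}\ell=0$.
\item The element $p_X$ is idempotent. After forgetting the grading, $E_f\cong p_X(A^+\rtimes G)$.
\item Given $u:X_1\to X$ and $v:X'\to X'_1$ in $\cC$, multiplication identifies the extension of scalars of $E_f$ along $(u^*,\pi_0v)$ with $E_{vfu}$.
\end{enumerate}
\end{lem}
\begin{proof}
Take finitely many $c_i,\phi_i\in A$ such that $\sum_ic_i$ is a cut-off function and $\phi_ic_i=c_i$. Define maps of right $A^+\rtimes G$-modules
\[A\xrightarrow{s}\bigoplus_iA^+\rtimes G\xrightarrow{\lambda}A,\qquad s(m)=\Bigl(\sum_gc_i\,g(m)\rtimes g\Bigr)_i,\qquad\lambda((x_i)_i)=\sum_i\phi_i\cdot x_i.\]
Then $\lambda s(m)=\sum_{i,g}g^{-1}(c_i)m=m$. We can choose $c_i$ and $\phi_i$ supported on a single component of $X$, lying over $o_i\in\pi_0X'$ say. With this choice $s$ and $\lambda$ exhibit $E_f$ as a graded summand of $\bigoplus_iF_{o_i}$. Since also $A^2=A$, this proves (1). With the single pair $(c,\phi)$ instead, $s\lambda$ is left multiplication by $p_X$, which proves (2).

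Since $A$ has local units, multiplication $A\otimes_{A^+}M\to AM$ is bijective for every module $M$. The local units of Section \ref{sec:poly} pull back to local units of $\ell^{(X_1)}$, so $A\cdot(\ell^{(X_1)})^+=\ell^{(X_1)}$. This proves (3).
\end{proof}

It follows that the class $[p_X]\in\KH_0(\ell^{(X)}\rtimes G)=\kk(\ell,\ell^{(X)}\rtimes G)$ is independent of choices and natural in $X$. For $X=G/H$ it is the class considered in \cite[Section 8.2]{erc}. Hence the maps
\begin{equation}\label{eq:index}
\cA:\kk^G_*(\ell^{(X)},B)\to\KH_*(B\rtimes G),\qquad\cA(\alpha)=(\alpha\rtimes G)_*[p_X],
\end{equation}
are compatible, and define the index map of the introduction.

\subsection{The natural transformation}
For $X\in\cC$ consider the exact functors $\bkk^G\to\Spt$ given by
\[\bF(X)=\map^G(\ell^{(X)},-),\qquad\bT(X)=\bKH(-\rtimes\pi_0X).\]
Both are covariant in $X$.

\begin{prop}\label{prop:mu}
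There is a natural transformation $\mu:\bF\to\bT$ with the following properties.
\begin{enumerate}
\item Its composite with $\bT(X)\to\bKH(-\rtimes G)$ induces \eqref{eq:index} on homotopy groups.
\item It is an equivalence when $X$ is a tame cell.
\end{enumerate}
\end{prop}
\begin{proof}
The space of natural transformations $\bF\to\bT$ is the limit of the spaces $\mathrm{Map}(\bF(X),\bT(X'))$ over the twisted arrow category of $\cC$ \cite[Proposition 5.1]{ghn}. By Yoneda's lemma it is
\[\lim_{f:X\to X'}\Omega^\infty\bKH(\ell^{(X)}\rtimes\pi_0X').\]
Let $\mathcal{P}(A,O)$ be the groupoid of finitely generated projective $A^+\rtimes O$-modules that vanish after extension of scalars to $\ell\rtimes O$. It is the fibre over $0$ of the map between the groupoids of all finitely generated projective modules. So there is a map $\mathcal{P}(A,O)\to\Omega^\infty\bKH(A\rtimes O)$, natural in $A$ and $O$. The isomorphisms in Lemma \ref{lem:modules}(3) are given by multiplication and therefore satisfy the cocycle condition. Thus the modules $E_f$ form a point of the limit of groupoids $\lim_f\mathcal{P}(\ell^{(X)},\pi_0X')$. Let $\mu$ be its image.

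By construction $\mu_X(\alpha)=\alpha_*[E_{\id_X}]$ on homotopy groups, so (1) follows from Lemma \ref{lem:modules}(2).

Let $X=G\times_H\Delta[\sigma]$ be tame. Then $\pi_0X=G/H$ and $\ell^{(X)}=\Ind_H^G\ell^{\Delta[\sigma]}$. The equivalence $\bKH(A\rtimes G/H)\simeq\bKH(A\rtimes H)$ takes a graded module to its component at the trivial coset. It therefore takes $[E_{\id_X}]$ to the image of $[\ell^{\Delta[\sigma]}]$ under the inclusion $\ell^{\Delta[\sigma]}\to\ell^{(X)}$, which is the unit of \eqref{eq:ind}. So $\mu_X$ induces the composite
\[\kk^G_*(\ell^{(X)},B)\cong\kk^H_*(\ell^{\Delta[\sigma]},B)\to\KH_*(B\rtimes H)\]
of \eqref{eq:ind} and the isomorphism of Theorem \ref{thm:gj}.
\end{proof}

\section{Main theorem}\label{sec:main}

Call a functor $\bE:\cC\to\Spt$ \emph{excisive} if $\bE(\emptyset)=0$ and it sends cell attachments to pushouts. Let $\cC_0\subseteq\cC$ be the full subcategory of tame cells. Following the construction of assembly maps in \cite{ww} and \cite{dl}, for any $\bE$ we consider
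\[\bE^{\%}(X)=\colim_{(C\to X),\ C\in\cC_0}\bE(C),\]
together with the natural map $\bE^{\%}\to\bE$.

\begin{lem}\label{lem:kan}
If $\bE$ is excisive, then $\bE^{\%}\to\bE$ is an equivalence.
\end{lem}
\begin{proof}
For $C=G\times_H\Delta[\sigma]$ we have $\Hom(C,X)=X(\sigma)^H$. Taking fixed points preserves pushouts of $H$-sets along injections, and such pushouts of sets are homotopy pushouts. So $X\mapsto\Hom(-,X)$ sends cell attachments to pushouts of presheaves of spaces on $\cC_0$. The functor $\bE^{\%}$ is its composite with a functor that preserves colimits, and hence it is excisive.

The map $\bE^{\%}\to\bE$ is an equivalence on $\emptyset$ and on cells. The boundary of a tame cell is a $G$-finite tame complex of smaller dimension. The lemma follows by induction on the dimension and then on the number of cells.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a group, $\ell$ a commutative ring, $B$ a $G$-algebra and $Z$ a tame $G$-complex. There is an isomorphism
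\[\beta:\colim_{\substack{X\subseteq Z\\ \text{$G$-finite}}}\kk^G_*(\ell^{(X)},B)\xrightarrow{\ \cong\ }H^G_*(Z;\bKH_B),\]
natural in $Z$ and in $B\in\kk^G$, such that $\pr\circ\beta=\cA$. It is induced by a natural equivalence of spectra.
\end{thm}
\begin{proof}
Evaluate $\bF$ and $\bT$ at $B$, and put $\bH(X)=H^G(X;\bKH_B)$. The functor $\bH$ is excisive because it is a homology theory, and $\bF$ is excisive by Lemma \ref{lem:milnor}. The map $|X|\to\pi_0X$ induces a natural transformation $\rho:\bH\to\bT$. For a cell this map is a $G$-homotopy equivalence, so $\rho$ is an equivalence on $\cC_0$. The same holds for $\mu$ by Proposition \ref{prop:mu}(2). Using Lemma \ref{lem:kan}, we obtain a commutative diagram
\[
\begin{array}{ccccc}
\bF^{\%}&\xrightarrow{\ \sim\ }&\bT^{\%}&\xleftarrow{\ \sim\ }&\bH^{\%}\\[2pt]
\downarrow\wr&&\downarrow&&\downarrow\wr\\[2pt]
\bF&\xrightarrow{\ \mu\ }&\bT&\xleftarrow{\ \rho\ }&\bH.
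\end{array}
\]
Its four equivalences define $\beta:\bF\simeq\bH$, with $\rho\beta\simeq\mu$, naturally in $B$. Compose with $\bT(X)\to\bKH(B\rtimes G)$. This turns $\rho$ into $\pr$, and by Proposition \ref{prop:mu}(1) it turns $\mu$ into $\cA$. The theorem is thus proved for $G$-finite complexes. The general case follows because $H^G(-;\bKH_B)$ commutes with filtered unions.
\end{proof}

\begin{coro}\label{coro:main}
Let $G$, $\ell$ and $B$ be arbitrary.
\begin{enumerate}
\item For every $(G,\FIN)$-complex $Z$ there is a natural isomorphism
\[H^G_*(Z;\bKH_B)\cong\colim_{\substack{X\subseteq Z\times\Delta[G]\\ \text{$G$-finite}}}\kk^G_*(\ell^{(X)},B)\]
that identifies $\pr$ with $\cA$. Under \eqref{eq:hyp}, the factor $\Delta[G]$ may be omitted.
\item The $\KH$-assembly map is isomorphic to
\[\cA:\colim_F\kk^G_*(\ell^{(P_F(G))},B)\to\KH_*(B\rtimes G).\]
In particular, the $\KH$-isomorphism conjecture holds for $G$ and $B$ if and only if this map is bijective.
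\end{enumerate}
\end{coro}
\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:model} for (1), and with Example \ref{exa:rips} for (2).
\end{proof}

\section{Simplicial sets without the invertibility hypothesis}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
Suppose that \eqref{eq:hyp} fails. Then there are a prime $p$, a residue field $k$ of $\ell$ with trivial $G$-action, and a one-dimensional $G$-finite $(G,\FIN)$-complex $Z$ such that
\[H^G_0(Z;\bKH_k)\cong\Z,\qquad\text{whereas $\kk^G_0(\ell^{(Z)},k)$ surjects onto $\Z\oplus\Z/p$.}\]
In particular these groups are not isomorphic. If $p$ is not invertible in $\ell$ and $G=\Z/p*\Z/p$, then $Z$ may be taken to be a model for $\EG$.
\end{thm}
\begin{proof}
By Cauchy's theorem, $G$ has a subgroup of prime order $p$ with $p$ not invertible in $\ell$. Let $k$ be a residue field of characteristic $p$. Choose subgroups $H_0,H_1$ of order $p$, possibly equal. Form $Z$ by attaching $G\times\Delta^1$ to $G/H_0\sqcup G/H_1$ along the two projections. For $G=H_0*H_1$ this is the Bass--Serre tree, which is a model for $\EG$.

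Since $\KH_{-1}(k)=0$, the Mayer--Vietoris sequence identifies $H^G_0(Z;\bKH_k)$ with the cokernel of
\[\KH_0(k)\to\KH_0(k[H_0])\oplus\KH_0(k[H_1]).\]
The inclusion $k\to k[H_i]\cong k[x]/(x^p)$ is a homotopy equivalence, so this cokernel is $\Z$.

By \eqref{eq:ind} we have $\kk^G_*(\ell^{(G)},k)\cong\KH_*(k)$. Lemma \ref{lem:milnor} then identifies $\kk^G_0(\ell^{(Z)},k)$ with the cokernel of
\[\kk^G_0(\ell^{(G)},k)\to\kk^G_0(\ell^{(G/H_0)},k)\oplus\kk^G_0(\ell^{(G/H_1)},k).\]
For a finite subgroup $H$, let $\chi_H\in\ell^{(G/H)}$ be the characteristic function of the trivial coset. Forget the action and define
\[r_H:\kk^G_0(\ell^{(G/H)},k)\to\KH_0(k)=\Z,\qquad r_H(\alpha)=\alpha_*[\chi_H].\]
This map is onto, because the class corresponding to $\ell\to k$ under \eqref{eq:ind} goes to $1$. The homomorphism $\ell^{(G/H_i)}\to\ell^{(G)}$ sends $\chi_{H_i}$ to the sum of $p$ orthogonal translates of $\chi_1$. Any $\alpha\in\kk^G_0(\ell^{(G)},k)$ takes the same value on these translates, since $\alpha_*$ is equivariant and $G$ acts trivially on $k$. So $r_{H_i}$ sends the image of $\alpha$ to $p\,r_1(\alpha)$. Hence $\kk^G_0(\ell^{(Z)},k)$ surjects onto $\Z^2/\Z(p,-p)\cong\Z\oplus\Z/p$.
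\end{proof}

\appendix

\section{A stable \texorpdfstring{$\infty$}{infinity}-category for \texorpdfstring{$\kk^G$}{kkG}}

The following construction is due to Land and Nikolaus \cite{ln} for $C^*$-algebras, and to Ellis and Rodr\'iguez Cirone \cite{erc2} for algebras without group action.

\begin{prop}\label{prop:infty}
Let $\bkk^G$ be the $\infty$-categorical localization of the category of $G$-algebras at the $\kk^G$-equivalences. It is stable, its homotopy category is $\kk^G$, and $\otimes$ induces a symmetric monoidal structure that is exact in each variable. The localization functor preserves pullbacks along $\ell$-linearly split surjections. A functor to a stable $\infty$-category that inverts $\kk^G$-equivalences and preserves $0$ and these pullbacks induces an exact functor on $\bkk^G$.
\end{prop}
\begin{proof}
Call an $\ell$-linearly split surjection a fibration. If $s$ is a linear section of $f$, then $e_{g,h}\otimes x\mapsto e_{g,h}\otimes g\,s(g^{-1}x)$ is an equivariant section of $M_G\otimes f$. So every fibration gives a triangle in $\kk^G$, and it is an equivalence exactly when its kernel vanishes there. It follows that fibrations and trivial fibrations are stable under pullback. With the path objects $B[t]$, the $G$-algebras form a category of fibrant objects. By \cite[Section 7.5]{cisinski}, $\bkk^G$ is pointed and has finite limits, the localization preserves pullbacks along fibrations, and functors as in the statement induce functors that preserve finite limits. Tensoring with an algebra preserves equivalences, fibrations and pullbacks along fibrations. This gives the monoidal structure.

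The path extension shows that the loop functor of $\bkk^G$ is $\Omega\otimes-$. The cone extension, with kernel $M_\infty$ and quotient $\Sigma$ \cite{ct}, shows that $\Sigma\otimes-$ is an inverse. Thus $\bkk^G$ is stable.

The localization gives a functor $U:\mathrm{Ho}(\bkk^G)\to\kk^G$, which is the identity on objects. The functor from $G$-algebras to $\mathrm{Ho}(\bkk^G)$ is excisive, homotopy invariant and $G$-stable, so it factors through $\kk^G$. This provides a left inverse of $U$, and hence $U$ is faithful. By the construction of $\kk^G$ \cite[Sections 2.6 and 4.1]{ellis}, a morphism $\alpha:A\to B$ is represented for some $n$ by a homomorphism whose source and target are linked to $\Omega^nA$ and $\Omega^nB$ by zig-zags of equivalences. Thus $\Omega^n\alpha$ lies in the image of $U$. Since $\Omega$ is an equivalence on both sides, $U$ is full.
\end{proof}

\section{Corner embeddings}

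Let $H$ be a finite group and $A$ a unital $H$-algebra. The first lemma is a standard consequence of stability; compare \cite{erc3}.

\begin{lem}\label{lem:morita}
Let $P$ be an equivariant module that is finitely generated projective over $A$. Then the corner inclusion $A\to\End_A(P\oplus A)$ is a $\kk^H$-equivalence.
\end{lem}
\begin{proof}
For an $A$-module $N$ put $\bar N=N\otimes_A(A\rtimes H)$. If $N$ is equivariant, then $\End_A(\bar N)\cong M_H\otimes\End_A(N)$. Choose a non-equivariant isomorphism $P\oplus P'\cong A^n$, and put
\[N_0=A,\qquad N_1=N_0\oplus P,\qquad N_2=N_1\oplus P',\qquad N_3=N_2\oplus P^{n+1}.\]
The complement of $N_0$ in $N_2$ is isomorphic to $N_0^n$, and that of $N_1$ in $N_3$ is isomorphic to $N_1^n$. By matrix stability, the corner inclusions $\End_A(\bar N_i)\to\End_A(\bar N_{i+2})$ are equivalences for $i=0,1$. By the two-out-of-six property, so is $\End_A(\bar N_0)\to\End_A(\bar N_1)$. This is the map of the statement tensored with $M_H$.
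\end{proof}

A finite rank operator on an infinitely generated module may have infinite rows, so the next lemma is not a direct consequence of matrix stability. We take $\ell=\Z$ and write $M^*=\Hom_A(M,A)$.

\begin{lem}\label{lem:finrank}
Suppose that $A$ is small. Let $M=A\oplus M_1$, where $M_1$ is an equivariant right module that is countably generated projective over $A$. Let $\cK_0\subseteq M\otimes_AM^*$ be a countable $H$-stable subring containing the corner $A$. Then $A\to\cK_0$ has a left inverse in $\kk^H$.
\end{lem}
\begin{proof}
There is a countable $H$-stable left submodule $M'\subseteq M_1^*$ such that $\cK_0$ is contained in the subring $\cK'=M\otimes_A(A\oplus M')$. It suffices to find a left inverse of $A\to\cK'$.

Since $M_1^*$ embeds in $\prod_\N A$, the abelian group $M'$ is free by Specker's theorem. As $M$ is projective, $\cK'$ is a free abelian group too. The left $A$-module $M''=A\otimes_\Z M'$ is free of at most countable rank, and it maps equivariantly onto $M'$. The induced pairing with $M_1$ makes $\cK''=M\otimes_A(A\oplus M'')$ into an $H$-ring. The surjection $\cK''\to\cK'$ is linearly split. Its kernel has square zero, because $\ker(M''\to M')$ pairs trivially with $M$. The kernel is thus contractible, by $x\mapsto sx$, and $\cK''\to\cK'$ is an equivalence. So it suffices to find a left inverse of $A\to\cK''$.

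Forget the action for a moment. Write $M_1$ as a summand of a free module with basis $(e_k)_{k\in\N}$, and extend the pairing by zero on a complement. Let $(\varphi_i)$ be a basis of $M''$, indexed by a subset of $\N$, and put $c_{ik}=\langle\varphi_i,e_k\rangle$. Define linear maps into the finitely supported columns and rows indexed by $\N\sqcup\N$ by
\[a(e_k)=\Bigl(e_k,\ \sum_{i<k}e_ic_{ik}\Bigr),\qquad b(\varphi_i)=\Bigl(\sum_{k\leq i}c_{ik}e_k^*,\ e_i^*\Bigr).\]
Then $b(\varphi_i)a(e_k)=c_{ik}$ for all $i$ and $k$. Restrict $a$ to $M_1$ and extend both maps by the identity of $A$. We obtain maps from $M$ and $A\oplus M''$ into the columns and rows indexed by $J=\{*\}\sqcup\N\sqcup\N$, and these maps preserve the pairing.

Let $H$ act entrywise on rows and columns. For each $h\in H$, the maps $hah^{-1}$ and $hbh^{-1}$ also preserve the pairing. Hence the formula
\[e_{g,h}\otimes(m\otimes\varphi)\mapsto e_{g,h}\otimes(gag^{-1})(m)\,(hbh^{-1})(\varphi)\]
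defines an equivariant ring homomorphism $M_H\otimes\cK''\to M_H\otimes M_J\otimes A$. Its restriction to $M_H\otimes A$ is the corner inclusion at $*$, which is a $\kk^H$-equivalence. This gives the required left inverse.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl} A. Bartels and W. L\"uck, \emph{Isomorphism conjecture for homotopy $K$-theory and groups acting on trees}, J. Pure Appl. Algebra 205 (2006).

\bibitem{bch} P. Baum, A. Connes and N. Higson, \emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras}, Contemp. Math. 167 (1994).

\bibitem{bel} U. Bunke, A. Engel and M. Land, \emph{Paschke duality and assembly maps}, arXiv:2107.02843.

\bibitem{cisinski} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem{friendly} G. Corti\~nas, \emph{Algebraic v. topological $K$-theory: a friendly match}, Lecture Notes in Math. 2008, Springer, 2011.

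\bibitem{ce} G. Corti\~nas and E. Ellis, \emph{Isomorphism conjectures with proper coefficients}, J. Pure Appl. Algebra 218 (2014).

\bibitem{ct} G. Corti\~nas and A. Thom, \emph{Bivariant algebraic $K$-theory}, J. Reine Angew. Math. 610 (2007).

\bibitem{cuntz} J. Cuntz, \emph{Noncommutative simplicial complexes and the Baum--Connes conjecture}, Geom. Funct. Anal. 12 (2002).

\bibitem{dl} J. F. Davis and W. L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory 15 (1998).

\bibitem{ellis} E. Ellis, \emph{Equivariant algebraic $kk$-theory and adjointness theorems}, J. Algebra 398 (2014).

\bibitem{erc} E. Ellis and E. Rodr\'iguez Cirone, \emph{Algebraic $kk$-theory and the $\KH$-isomorphism conjecture}, arXiv:2205.04558.

\bibitem{erc2} E. Ellis and E. Rodr\'iguez Cirone, \emph{Homotopy structures realizing algebraic $kk$-theory}, arXiv:2412.19936.

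\bibitem{erc3} E. Ellis and E. Rodr\'iguez Cirone, \emph{Matrix stability and Morita invariance}, arXiv:2606.26380.

\bibitem{gll} O. Gabber, Q. Liu and D. Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015).

\bibitem{ghn} D. Gepner, R. Haugseng and T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem{higman} D. G. Higman, \emph{Modules with a group of operators}, Duke Math. J. 21 (1954).

\bibitem{kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem{kranz} J. Kranz, \emph{An identification of the Baum--Connes and Davis--L\"uck assembly maps}, M\"unster J. Math. 14 (2021).

\bibitem{ln} M. Land and T. Nikolaus, \emph{On the relation between $K$- and $L$-theory of $C^*$-algebras}, Math. Ann. 371 (2018).

\bibitem{mit} P. D. Mitchener, \emph{The $KH$-isomorphism conjecture and algebraic $KK$-theory}, arXiv:0711.2181.

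\bibitem{mn} D. Mukherjee and T. Nikolaus, \emph{Dualisable categories in noncommutative geometry}, arXiv:2609.28433.

\bibitem{quillen} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973.

\bibitem{tesis} E. Rodr\'iguez Cirone, \emph{Bivariant algebraic $K$-theory categories and a spectrum for $G$-equivariant bivariant algebraic $K$-theory}, Ph.D. thesis, Universidad de Buenos Aires, 2017.

\bibitem{specker} E. Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen}, Portugaliae Math. 9 (1950).

\bibitem{thomason} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme actions}, Ann. of Math. Stud. 113, Princeton University Press, 1987.

\bibitem{tt} R. W. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990.

\bibitem{weibel} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).

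\bibitem{ww} M. Weiss and B. Williams, \emph{Assembly}, London Math. Soc. Lecture Note Ser. 227, Cambridge University Press, 1995.

\end{thebibliography}

\end{document}
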